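\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\moy}[1]{\langle #1\rangle}
\newcommand{\rk}{\mathrm{rank}\,}

\begin{document}

\title{Exponential nonlocality of cluster states and graph states of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how strongly $N$-qubit cluster states violate local realism. We construct a two-setting inequality of the Greenberger-Horne-Zeilinger (GHZ) type whose violation, up to boundary corrections, is at least $1.2657^N$ on a chain and $1.2071^N$ on square lattices of any higher dimension. The best earlier rates were $2^{1/3}\approx1.2599$ and $2^{1/4}\approx1.1892$. With more settings, our rates rise to $1.362$ and $1.285$. For measurements in the $xy$ plane, these inequalities give the exact noise and detection thresholds of large clusters. We also prove that {\em every} connected graph state violates a GHZ-type inequality by a factor exponential in $N$. The exponential violations carry over to partial, mixed states.
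\end{abstract}

\maketitle

\section{Introduction}

A one-way quantum computer runs on single-qubit measurements performed on a fixed entangled resource, the {\em cluster state} \cite{br}. The same measurements define a Bell experiment, so it is natural to ask how far their outcomes are from any local description. Scarani, Ac\'{\i}n, Schenck and Aspelmeyer \cite{sasa} found a GHZ argument \cite{ghz} in every cluster state, and even in the mixed state of a few neighboring qubits. The associated Bell inequalities are violated by a factor 2.

Violations growing exponentially with the number $N$ of qubits were soon obtained for several families of graph states \cite{gthb,tgb}. For the chain, the best violation known to us is $2^{N/3}$, due to G\"uhne and Cabello \cite{gc} and recently proposed as a benchmark for quantum computers \cite{bgc}. For lattices of higher dimension, the construction of Ref.~\cite{tgb} gives at most about $2^{N/4}$, and Ref.~\cite{gc} lists strong inequalities for two-dimensional lattices as an open problem. For an arbitrary connected graph, only a constant violation was guaranteed \cite{gthb,tgb,zhao}. In this paper we improve on all three results.

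We first recall the definitions \cite{hein}. Let $G$ be a graph on a set $V$ of $N$ sites, with adjacency matrix $\Gamma$ over $\mathbb F_2$, and let $X,Y,Z$ be the Pauli matrices. The graph state is
\begin{equation}
\ket G=2^{-N/2}\sum_{z\in\{0,1\}^V}(-1)^{E(z)}\ket z,\qquad E(z)=\sum_{\text{edges }ab}z_az_b .
\end{equation}
It is left invariant by the operators $S_a=X_a\prod_{b\sim a}Z_b$. It is a cluster state when $G$ is a rectangular box of the $d$-dimensional square lattice. For $s\subseteq V$, viewed also as a binary vector, we write
\begin{equation}
g_s=\prod_{a\in s}S_a=\sigma(s)\,P_s,\qquad \sigma(s)=\pm1 .
\end{equation}
The Pauli string $P_s$ has $I,X,Z,Y$ at site $a$ when $(s_a,(\Gamma s)_a)=(0,0),(1,0),(0,1),(1,1)$, respectively. Its mean value is $\sigma(s)$, and strings not of this form have mean value zero. We denote by $n_X,n_Y,n_Z$ the numbers of letters $X,Y,Z$ in $P_s$. The number $n_Y$ is even, because it counts the sites of odd degree in the subgraph induced on $s$. We call $s$ {\em equatorial} if $n_Z=0$.

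Up to phases, Pauli strings form the vector space $(\mathbb F_2^2)^V$. It carries the form $\omega=\sum_a\omega_a$, where $\omega_a=1$ if the letters at site $a$ anticommute and $\omega_a=0$ otherwise. The subspace $L=\{P_s\}$ satisfies $L=L^\perp$.

The {\em violation} of a Bell expression $\mathcal B$ is $D=\moy{\mathcal B}/\max|\mathcal B|$, where the maximum is over local variables. We say that $\mathcal B$ is of {\em GHZ type} if the settings are Pauli matrices and $\mathcal B$ is a combination of the $g_s$ with non-negative coefficients. The state then reaches the algebraic maximum.

The paper is organized as follows. Section \ref{sec5} introduces the construction on five qubits. Section \ref{sec1d} treats the chain, where we obtain $D\geq1.2657^N/8$ with the settings $X,Y$ and show that these settings cannot give more than $1.2721^N$. Section \ref{secd} treats every dimension, as well as partial states, noise and losses. In Section \ref{secg} we prove that every connected graph state with $N\geq3$ violates a GHZ-type inequality with $D\geq2^{N/80}$. We also find the noise threshold of typical graph states there, and compare with earlier inequalities.

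\section{Nonlocality of the 5-qubit state on a 1-dimensional cluster}
\label{sec5}

\subsection{GHZ argument}

A chain of five qubits has five non-empty equatorial sets. They give the perfect correlations $YYIYY=+1$ and
\begin{equation}
XIXIX=+1,\quad XIYXY=-1,\quad YXYIX=-1,\quad YXXXY=-1 .
\label{five}
\end{equation}
In (\ref{five}), each observable occurs an even number of times. With pre-assigned values $\pm1$, the product of the four left-hand sides is therefore $+1$, while that of the right-hand sides is $-1$. The settings $X$ and $Y$ thus suffice for a GHZ argument.

\subsection{Bell-type inequality}

We weight each correlation by a factor $1/\sqrt2$ per measured qubit:
\begin{equation}
\mathcal B_2=\sum_{s\ \text{equatorial}}2^{-|s|/2}\,g_s .
\label{B2}
\end{equation}
For five qubits, the quantum value is $1+2^{-3/2}+3/4+2^{-5/2}\approx2.28$. Local variables fail at least one of the equations (\ref{five}). This costs at least $2\times2^{-5/2}$, so they stay below 2.

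The violation is modest at this size. However, we now show that the local bound 2 holds for chains of {\em any} length, whereas the quantum value grows exponentially.

\section{Bell inequalities for the N-qubit state on a 1-dimensional cluster}
\label{sec1d}

\subsection{Local bound}

For any graph, attach a vector $\vec r_a=(x_a,y_a)$ to each site and define
\begin{equation}
F=\bra G\bigotimes_a(I+x_aX+y_aY)\ket G
=\sum_{s\ \text{equatorial}}\sigma(s)\prod_{a:(P_s)_a=X}x_a\prod_{a:(P_s)_a=Y}y_a .
\label{F}
\end{equation}
This polynomial is affine in each $\vec r_a$. Its extrema on the disks $|\vec r_a|\leq1$ are therefore reached at unit vectors $\vec r_a=(\cos\theta_a,\sin\theta_a)$. For these, $I+x_aX+y_aY=\ket{\theta_a}\bra{\theta_a}$ with $\ket\theta=\ket0+e^{i\theta}\ket1$, so that
\begin{equation}
F=2^{-N}\Big|\sum_z(-1)^{E(z)}e^{-i\sum_a\theta_az_a}\Big|^2 .
\label{amp}
\end{equation}
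On a chain, this is $2\,|\bra+U_1HU_2H\cdots HU_N\ket+|^2$, where $H$ is the Hadamard gate and $U_a=\mathrm{diag}(1,e^{-i\theta_a})$. The matrix product is unitary, hence
\begin{equation}
0\leq F\leq2\qquad\text{whenever all }|\vec r_a|\leq1 .
\label{chain}
\end{equation}
This estimate is familiar from the theory of Golay sequences \cite{golay}.

To turn it into a Bell inequality, we use the $m\geq2$ equally spaced directions $\vec e_j=(\cos\frac{\pi j}{m},\sin\frac{\pi j}{m})$, $j=0,\dots,m-1$, as was done for GHZ states in Ref.~\cite{zuk}. Let $\epsilon_{a,j}=\pm1$ be the outcome of setting $j$ at site $a$. The Bell expression $\mathcal B_m$ is obtained by inserting in (\ref{F})
\begin{equation}
\vec r_a=\sin\frac{\pi}{2m}\,\sum_j\epsilon_{a,j}\,\vec e_j .
\label{r}
\end{equation}
Each of its terms contains at most one outcome per site, as required.

The component of $\sum_j\epsilon_{a,j}\vec e_j$ along a given direction is largest when the summands are $m$ consecutive vectors among the $\pm\vec e_j$. Their sum then has length $1/\sin\frac\pi{2m}$. Thus $|\vec r_a|\leq1$, and local variables satisfy $0\leq\mathcal B_m\leq2$ on a chain.

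\subsection{Quantum value}

Let setting $j$ be the observable $\vec e_j\cdot(X,Y)$. Since $\sum_j\vec e_j\vec e_j^{\,T}$ is $m/2$ times the identity, (\ref{r}) becomes the operator $\frac12\kappa_m(X,Y)$, and
\begin{equation}
\mathcal B_m=\sum_{s\ \text{equatorial}}\Big(\frac{\kappa_m}{2}\Big)^{|s|}g_s,\qquad\kappa_m=m\sin\frac{\pi}{2m}.
\label{Bm}
\end{equation}
Here $\kappa_2=\sqrt2$, $\kappa_3=3/2$, and $\kappa_m$ increases to $\pi/2$. For $m=2$ we recover the GHZ-type operator (\ref{B2}).

A set is equatorial when every site outside it has an even number of neighbors in it. On a chain, the non-empty equatorial sets are thus the binary words that begin and end with 1 and have no two adjacent zeros. With $c=\kappa_m/2$, we get $\moy{\mathcal B_m}=1+q_N$, where
\begin{equation}
q_1=c,\qquad q_2=c^2,\qquad q_N=c\,(q_{N-1}+q_{N-2}).
\label{rec}
\end{equation}
Let $\rho_m>1$ be the positive root of $\rho^2=c(\rho+1)$. By induction $q_N\geq c^2\rho_m^{N-2}$, and $c/\rho_m=\rho_m/(\rho_m+1)>1/2$. We have shown that {\em the $N$-qubit linear cluster state violates the inequality $|\mathcal B_m|\leq2$ by}
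\begin{equation}
D\geq\frac18\,\rho_m^N,\qquad\rho_m=\frac{\kappa_m+\sqrt{\kappa_m^2+8\kappa_m}}4 .
\label{res1}
\end{equation}
One has $\rho_2=1.2657\ldots>2^{1/3}$, $\rho_3=1.3187\ldots$, and $\rho_m\to1.3620\ldots$

For the settings $X,Y$, little room is left. Let $\sum_Pb_PP$ be any Bell expression with Pauli settings. Distinct monomials are orthonormal when the pre-assigned values are uniformly random, so the local bound is at least $(\sum_Pb_P^2)^{1/2}$. If the settings give access to $n$ elements of $L$, the Cauchy-Schwarz inequality then yields
\begin{equation}
D\leq\sqrt n .
\label{upper}
\end{equation}
By (\ref{rec}) with $c=1$, a chain with $N\geq2$ has at most $[(1+\sqrt5)/2]^N$ equatorial sets. Hence $D\leq1.2721^N$ for every inequality with the settings $X,Y$.

\section{Bell inequalities for cluster states in any dimension}
\label{secd}

\subsection{Local bound}

Equations (\ref{F}), (\ref{amp}) and (\ref{Bm}) hold on any graph. To extend (\ref{chain}), we use zero forcing \cite{zf}. Color a set $K$ of sites. Whenever a colored site has exactly one uncolored neighbor, color that neighbor too. The set $K$ is {\em forcing} if the whole graph can be colored in this way. The argument below expresses the known fact that the outcomes of a one-way computation with a flow are uniformly random \cite{flow}.

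Let $A(z_K)$ be the sum in (\ref{amp}), restricted to those $z$ that take given values $z_K$ on $K$. We claim that, if $K$ is forcing,
\begin{equation}
\sum_{z_K}|A(z_K)|^2=2^N .
\label{norm}
\end{equation}
This is clear for $K=V$. Otherwise, let the first step color $b$ from $a\in K$. Site $a$ plays no further role, so $K'=(K\setminus\{a\})\cup\{b\}$ is forcing in the graph with $a$ deleted. Let $A'$ be the corresponding function. All neighbors of $a$ other than $b$ lie in $K$, so
\begin{equation}
|A(z_K)|=\Big|\sum_{z_b}(-1)^{z_az_b}A'(z_{K'})\Big| .
\end{equation}
Hence $\sum|A|^2=2\sum|A'|^2$, and (\ref{norm}) follows by induction on $N$.

The Cauchy-Schwarz inequality now gives, with $k=|K|$,
\begin{equation}
0\leq F\leq2^{k}\qquad\text{whenever all }|\vec r_a|\leq1 .
\label{lv}
\end{equation}
In a box, one face is a forcing set, since each layer colors the next.

\subsection{Quantum value}

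We need a lower bound on
\begin{equation}
Q(c_X,c_Y)=\sum_{s\ \text{equatorial}}c_X^{n_X}c_Y^{n_Y},
\end{equation}
because $\moy{\mathcal B_m}=Q(\kappa_m/2,\kappa_m/2)$. For later use, we assume only that $c=\min(c_X,c_Y)>0$, that $|c_X-c_Y|\leq1$, and that $\kappa=c_X+c_Y\geq1$.

Since $L=L^\perp$, the indicator function of $L$ is $2^{-N}\sum_{P\in L}(-1)^{\omega(P,\cdot)}$. This gives the MacWilliams identity \cite{sl}: for any functions $f_a$ of one letter,
\begin{equation}
\sum_{P\in L}\prod_af_a(P_a)=\sum_{P\in L}\prod_a\hat f_a(P_a),\qquad
\hat f_a(p)=\frac12\sum_{p'}(-1)^{\omega_a(p,p')}f_a(p').
\label{mw}
\end{equation}
We choose $f_a$ according to the parity of the degree of $a$. In the order $I,X,Y,Z$:
\begin{equation}
\begin{array}{lll}
\text{even:}\ & f_a=(1,c_X,c_Y,0),\quad & \hat f_a=\frac12(1+\kappa,\ 1+c_X-c_Y,\ 1-c_X+c_Y,\ 1-\kappa),\\[3pt]
\text{odd:} & f_a=(0,c,c,0), & \hat f_a=(c,0,0,-c).
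\end{array}
\end{equation}
The left-hand side of (\ref{mw}) is at most $Q$. On the right-hand side, the letters $Z$ give non-positive factors and all other letters give non-negative ones.

Moreover, $P_s$ contributes on the right only if all sites of $s$ have even degree. In that case $n_Y+n_Z=|\Gamma s|\equiv\sum_{a\in s}\deg a\equiv0\pmod 2$. As $n_Y$ is even, so is $n_Z$. Every term on the right is therefore non-negative. Keeping only $s=\emptyset$ gives
\begin{equation}
Q(c_X,c_Y)\geq c^{\,n_{\rm odd}}\Big(\frac{1+\kappa}2\Big)^{N-n_{\rm odd}},
\label{Q}
\end{equation}
where $n_{\rm odd}$ is the number of sites of odd degree.

For $c_X=c_Y$ we have $c\geq(1+\kappa)/4$. In a box whose sides are all at least $\ell$, we have $k\leq N/\ell$ and $n_{\rm odd}\leq2dN/\ell$. We conclude that {\em the cluster state on such a box violates the inequality $|\mathcal B_m|\leq2^k$ by}
\begin{equation}
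D\geq2^{-k-n_{\rm odd}}\Big(\frac{1+\kappa_m}2\Big)^N\geq2^{-(2d+1)N/\ell}\Big(\frac{1+\kappa_m}2\Big)^N .
\label{res2}
\end{equation}
For large $\ell$, the rate per qubit tends to $(1+\sqrt2)/2$ for the GHZ-type inequality $m=2$, to $5/4$ for $m=3$, and to $(2+\pi)/4$ for large $m$. The first bound in (\ref{res2}) holds on any graph.

\subsection{Partial states}
\label{secpartial}

The observation of Ref.~\cite{sasa} about mixed states extends to these inequalities by a standard argument \cite{gthb,tgb}. Let $R\subseteq V$, and let $\partial R$ be the set of its neighbors outside $R$. Take a Bell operator $\sum_{s\subseteq R}\mu(s)g_s$ for the subgraph induced on $R$, and replace its generators by those of $G$. The quantum value is unchanged.

The term $s$ acquires the factor $\prod_{a\in s}\zeta_a$, where $\zeta_a$ is the product of the $Z_b$ over the neighbors $b\notin R$ of $a$. For local variables, $\zeta_a$ is a sign. It can be absorbed by $(x_a,y_a)\to\zeta_a(x_a,y_a)$, because site $a$ carries $X$ or $Y$ exactly when $a\in s$. The local bound is thus unchanged too.

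Hence {\em the partial state on $R\cup\partial R$ achieves the same violation as the graph state on $R$}. This partial state is mixed if $G$ is connected and $R\cup\partial R\neq V$. In particular, (\ref{res1}) and (\ref{res2}) hold, with $N=|R|$, for any box $R$ inside a larger cluster.

\subsection{Exact thresholds for noise and losses}

Let every party have the same finite family of binary measurements, with effects $\frac12[I\pm\vec v_j\cdot(X,Y)]$ and $|\vec v_j|\leq1$. We follow the idea of Ref.~\cite{pgq} of inserting a witness of incompatibility into a multipartite expression. Define
\begin{equation}
\kappa=\max\Big\{\sum_j\vec w_j\cdot\vec v_j\ :\ \Big|\sum_j\epsilon_j\vec w_j\Big|\leq1\ \text{ for all signs }\epsilon_j\Big\}.
\label{kappa}
\end{equation}
Let $\mathcal J$ be the convex hull of the families $(\epsilon_j\vec n)_j$, with $\vec n$ a unit vector in the plane. The admissible $(\vec w_j)_j$ form the polar of $\mathcal J$, so $\kappa\leq1$ if and only if $(\vec v_j)_j\in\mathcal J$.

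If $\kappa\leq1$, a party can draw $(\epsilon,\vec n)$ at random, measure along $\vec n$, and answer setting $j$ with $\epsilon_j$ times the result. The family is then jointly measurable, and every state gives local correlations.

If $\kappa>1$, take optimal vectors $\vec w_j$ and insert $\vec r_a=\sum_j\epsilon_{a,j}\vec w_j$ in $F$. The local bound (\ref{lv}) applies. In quantum theory, $x_a$ and $y_a$ become combinations of $X$ and $Y$. The coefficient of $X$ in $x_a$ is $c_X=\sum_jw_j^xv_j^x$, and that of $Y$ in $y_a$ is $c_Y=\sum_jw_j^yv_j^y$.

The term $s$ of (\ref{F}) expands into strings that have $X$ or $Y$ exactly on $s$. Among these, only $P_s$ has a non-zero mean value, so $\moy F=Q(c_X,c_Y)$. Now $c_X\leq\sum_j|w_j^x|\leq1$, likewise $c_Y\leq1$, and $c_X+c_Y=\kappa$. Both coefficients therefore lie in $[\kappa-1,1]$, and (\ref{Q}) applies.

Thus, {\em for boxes with sufficiently long sides in any fixed dimension, such a family produces nonlocality from the cluster state if and only if it is not jointly measurable. The violation is then exponential in $N$.}

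Suppose now that each qubit is depolarized, so that its Bloch vector shrinks by a factor $\eta$. For equally spaced settings this amounts to $\vec v_j=\eta\,\vec e_j$, and (\ref{r}) shows that $\kappa\geq\eta\kappa_m$. Conversely, take $\epsilon_j=\mathrm{sign}(\vec n\cdot\vec e_j)$. The average of $\epsilon_j\vec n$ over the $2m$ directions with angles $\frac\pi2+(l+\frac12)\frac\pi m$ is $\vec e_j/\kappa_m$. Its average over the whole circle is $\frac2\pi\vec e_j$, whatever the direction $\vec e_j$. These are the known joint measurements \cite{uola}.

Hence {\em the critical visibility of large clusters is exactly $1/\kappa_m$ for these $m$ settings, and exactly $2/\pi$ if all projective measurements in the $xy$ plane are allowed.} No state of any number of qubits does better with the same measurements.

Losses are treated in the same way. Let each detector fire independently with probability $\xi$, and record $\epsilon_{a,j}=0$ when it does not. Put
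\begin{equation}
\vec r_a=\sum_j\epsilon_{a,j}\vec e_j,\qquad\tau_a=1-\gamma+\gamma\sum_j|\epsilon_{a,j}| .
\end{equation}
A sum of $n\geq2$ pairwise non-parallel unit vectors has length less than $n$. We can therefore fix $\gamma\in(0,1)$ so that $|\vec r_a|\leq\tau_a$ for all outcomes. By (\ref{lv}), local variables obey
\begin{equation}
\Big(\prod_a\tau_a\Big)\,F(\vec r_1/\tau_1,\dots,\vec r_N/\tau_N)\leq2^k\prod_a\tau_a .
\end{equation}
Both sides are linear in each pair $(\tau_a,\vec r_a)$, so this is a Bell inequality.

In quantum theory, $\tau_a$ becomes the constant $\tau=1-\gamma+\gamma m\xi$. The ratio of the two sides is then $2^{-k}Q(c,c)$ with $2c=m\xi/\tau$, and $2c>1$ exactly when $\xi>1/m$. For $\xi\leq1/m$ there is the usual local model, in which each party guesses its setting and answers only if the guess is right \cite{mp}. {\em The critical detection efficiency of large clusters with $m$ settings is therefore $1/m$.}

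\section{Extension to graph states}
\label{secg}

\subsection{An exponential GHZ argument on every connected graph}

The bound (\ref{res2}) is useful only when $k$ and $n_{\rm odd}$ are small. Summing over the whole stabilizer group does not work in general either: for GHZ states its violation stays bounded \cite{gthb,zhao}. We therefore let the coefficients be chosen optimally, and bound the optimum by duality.

We write elements of $L$ additively as $u,t$, with signs $\sigma(u)$ and stabilizer elements $g_u$. Let $\mathcal A$ be the set of functions $\chi(u)=\prod_a\chi_a(u_a)$ on $L$, with arbitrary $\chi_a:\mathbb F_2^2\to\{\pm1\}$. Up to a global sign, these are exactly the values that local variables assign to the Pauli strings. The set $\mathcal A$ is closed under products and translations.

Every Boolean function on $\mathbb F_2^2$ has degree at most two, and its associated bilinear form is $0$ or $\omega_a$. So each $\chi\in\mathcal A$ equals $(-1)^q$, where $q$ is quadratic with bilinear form $\sum_{a\in W}\omega_a$ for some $W\subseteq V$. This description of local variables is also used in Refs.~\cite{zhao,hart}.

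For a probability distribution $\mu$ on $L$, the GHZ-type operator $\sum_u\mu(u)g_u$ has quantum value 1. The best violation is thus $D=1/\delta$, where
\begin{equation}
\delta=\min_\mu\max_{\chi\in\mathcal A}\sum_u\mu(u)\sigma(u)\chi(u).
\label{lp}
\end{equation}
We bound $\delta$ in three steps.

{\em Step 1: reduction to a quadratic form.} We combine the duality between discrepancy and margin \cite{ls} with Weyl differencing. By the minimax theorem, some convex combination $\Phi$ of elements of $\mathcal A$ satisfies $\sigma(u)\Phi(u)\geq\delta\geq0$ for {\em every} $u$. Fix $t\in L$, multiply the inequalities at $u$ and at $u+t$, and average over $u$. The closure properties of $\mathcal A$ give
\begin{equation}
\delta^2\leq\max_{\chi\in\mathcal A}\ 2^{-N}\sum_{u\in L}\sigma(u)\sigma(u+t)\chi(u).
\label{diff}
\end{equation}
Since this holds for each $t$, one good choice of $t$ will be enough.

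Let $h_a(u)=\omega_a(t,u)\in\{0,1\}$, and let $|h|$ be the number of sites with $h_a=1$. This number is even, because $g_u$ and $g_t$ commute. In the product $g_ug_t=g_{u+t}$, site $a$ contributes a phase $\pm i^{h_a}$, with a sign that depends only on $u_a$. Hence $\sigma(u)\sigma(u+t)$ is an element of $\mathcal A$ times
\begin{equation}
i^{|h|}=(-1)^{\sum_{a<b}h_a(u)h_b(u)} .
\end{equation}
As $\sum_ah_a=0$ modulo 2, the bilinear form of this exponent is $\sum_ah_a(u)h_a(u')$. The summand in (\ref{diff}) is therefore $(-1)^{q(u)}$, where $q$ has the bilinear form
\begin{equation}
b_W(u,u')=\sum_ah_a(u)h_a(u')+\sum_{a\in W}\omega_a(u,u')
\end{equation}
on $L$, for some $W$. The mean of such a function has modulus at most $2^{-(\rk b_W)/2}$. It follows that
\begin{equation}
\log_2D\geq\tfrac14\min_W\rk b_W .
\label{step1}
\end{equation}

{\em Step 2: local variables can at most halve the rank.} Define two linear maps on $(\mathbb F_2^2)^V$. The first is $(Ju)_a=h_a(u)\,t_a$, and the second is the projection $\Pi$ onto the sites in $W$. They commute, with $J^2=0$ and $\Pi^2=\Pi$. Over $\mathbb F_2$, the map $T=J+\Pi$ thus satisfies $T^2=\Pi$, so that $J=T+T^2$.

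We have $b_W(u,u')=\omega(Tu,u')$ and $L=L^\perp$. The kernel of $b_W$ is therefore $L_1=\{u\in L:Tu\in L\}$, of codimension $\rk b_W$ in $L$. The subspace $L_2=\{u\in L_1:Tu\in L_1\}$ has codimension at most $2\,\rk b_W$ in $L$. For $u\in L_2$, we have $Ju=Tu+T^2u\in L$, so $u$ lies in the kernel of $b_\emptyset$. Hence
\begin{equation}
\rk b_W\geq\tfrac12\,\rk b_\emptyset .
\label{step2}
\end{equation}

To bound $\rk b_\emptyset$, write $u=P_s$. At each site where $t$ has a $Z$, one has $h_a(u)=s_a$. These sites contribute to $b_\emptyset$ a diagonal matrix of rank $n_Z(t)$. Each site with $X$ or $Y$ adds a form of rank at most one, and the sites with $I$ add nothing. With (\ref{step1}) and (\ref{step2}), we obtain for every $t\in L$
\begin{equation}
\log_2D\geq\tfrac18\,[\,n_Z(t)-n_X(t)-n_Y(t)\,].
\label{crit}
\end{equation}

{\em Step 3: a stabilizer element with many $Z$'s.} The counting below is of a kind known from graph domination \cite{dom}. Let $G$ be connected, with $N\geq3$. Take a spanning tree, and delete edges from it as long as all components keep at least three sites.

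In each final component, of size $n$, choose a center whose removal leaves branches of size at most $n/2$. Every tree has such a site. No branch has three or more sites, since it could otherwise have been cut off. There are $j\geq2$ branches, since $n-1>n/2$. Thus $n\leq2j+1\leq5(j-1)$.

Let $C$ be the set of centers, and $C'$ the set of their neighbors in the final forest. These sets are disjoint, and $|C'|-|C|=\sum(j-1)\geq N/5$.

Choose $s\subseteq C$ uniformly at random and let $t=P_s$. Each site of $C'$ has at least one neighbor in $C$, so it carries a $Z$ with probability $1/2$. The mean of $n_X+n_Y=|s|$ is $|C|/2$. Some $t$ therefore has $n_Z-n_X-n_Y\geq N/10$.

Combining this with (\ref{crit}) and (\ref{upper}), we have proved that {\em for every connected graph with $N\geq3$ sites, the best GHZ-type inequality has}
\begin{equation}
2^{N/80}\leq D\leq2^{N/2}.
\label{res3}
\end{equation}
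By local Clifford equivalence \cite{hein}, the same holds for every pure stabilizer state of $N\geq3$ qubits that is entangled across all cuts. By Section \ref{secpartial}, {\em for any connected set $R$ of at least three sites in any graph, the partial state on $R\cup\partial R$ violates a GHZ-type inequality by at least $2^{|R|/80}$}. The argument of Ref.~\cite{sasa} concerns the case $|R|=3$ on a square lattice.

\subsection{Noise threshold of typical graph states}

At visibility $\eta\leq1/2$, all qubit measurements are jointly measurable \cite{half}, so no state is nonlocal. Ref.~\cite{pgq} proves that nonlocal states exist for every $\eta>1/2$, and asks which states they are. Our construction provides an answer.

Let $M=2^N\max_\phi|\langle\phi|G\rangle|^2$, where $\phi$ runs over product states. For vectors $\vec r_a$ in the unit ball of $\mathbb R^3$,
\begin{equation}
0\leq\bra G\bigotimes_a[I+\vec r_a\cdot(X,Y,Z)]\ket G\leq M .
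\label{ball}
\end{equation}
Insert $\vec r_a=2\int\epsilon_a(\vec n)\,\vec n\,d\vec n$, where $\epsilon_a(\vec n)$ is the outcome along $\vec n$ and $d\vec n$ is the normalized uniform measure on the sphere. The mean modulus of a component of $\vec n$ is $1/2$, so $|\vec r_a|\leq1$.

In quantum theory, $\vec r_a$ becomes $c\,(X,Y,Z)$ with $c=2\eta/3$. The quantum value is then (\ref{mw}) with $f_a=(1,c,c,c)$. Here $\hat f_a=\frac12(1+3c,1-c,1-c,1-c)$ is non-negative, so
\begin{equation}
D\geq(\tfrac12+\eta)^N/M .
\label{res4}
\end{equation}
Finite sets of directions with cubic symmetry approximate the uniform measure, and so give rates arbitrarily close to $\frac12+\eta$.

It remains to bound $M$ for a uniformly random graph. Bounds of this kind are known \cite{ghh}, and we include a short derivation. Apply $Z$ to a uniformly random set of sites, which leaves $M$ unchanged. Let $\alpha_\phi$ be $2^{N/2}$ times the overlap of the resulting state with $\phi$.

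Expand $|\alpha_\phi|^{2p}$ as a sum over binary matrices with rows $z^1,\dots,z^{2p}$. A term survives the average only if the $N$ columns have even weight and are mutually orthogonal. They then lie in one of at most $2^{2p^2}$ self-dual codes of length $2p$. In such a code, the complement of an information set is also an information set. The rows thus split into two groups of $p$, each of which determines the other. By the Cauchy-Schwarz inequality, the sum of $\prod_i|\phi(z^i)|$ is at most 1 for each code. Hence $\mathbb E|\alpha_\phi|^{2p}\leq2^{2p^2}$.

The uniform average of $(\ket\phi\bra\phi)^{\otimes p}$ over product states is $(p+1)^{-N}$ times the projector onto the span of the vectors $\ket\phi^{\otimes p}$. The maximum of $|\alpha_\phi|^{2p}$ is thus at most $(p+1)^N$ times its average over $\phi$. This gives $\mathbb E\,M^p\leq(p+1)^N2^{2p^2}$. For $p=\lceil\sqrt N\rceil$, Markov's inequality yields $M=2^{O(\sqrt N\log N)}$, except with probability $2^{-p}$.

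By (\ref{res4}), {\em for any fixed $\eta>1/2$, the fraction of $N$-qubit graph states that remain exponentially nonlocal tends to one.}

\subsection{Comparison with earlier inequalities}

The rates per qubit for large clusters are the following.
\begin{center}
\begin{tabular}{l|c|ccc}
 & earlier & $m=2$ & $m=3$ & $m\to\infty$\\ \hline
$d=1$ & $1.2599$ \cite{gc} & $1.2657$ & $1.3187$ & $1.3620$\\
$d\geq2$ & at most $2^{1/4}\approx1.1892$ \cite{tgb} & $1.2071$ & $1.25$ & $1.2853$
\end{tabular}
\end{center}
The entry for Ref.~\cite{tgb} is obtained as follows. That construction multiplies inequalities on mutually non-adjacent stars, and each leaf contributes at most a factor $\sqrt2$. The leaves form an independent set, which in a box has at most $\lceil N/2\rceil$ sites. The sum over the whole stabilizer group, recently analyzed for the ring \cite{zhao}, has the smaller rate of about $1/0.89$.

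The inequality with violation $2^{N/3}$ is described as optimal in Ref.~\cite{bgc}. The underlying optimization \cite{cgr} concerns unweighted sums and at most six qubits. Equation (\ref{res1}) shows that weighted sums do exponentially better on long chains, even without the setting $Z$.

The visibilities $1/\sqrt2$ and $2/\pi$ were known to be reached by large GHZ states \cite{mermin,zuk}. These states also tolerate detection efficiencies of $1/2$ and below \cite{eff}. Section \ref{secd} shows that cluster states match them, although they can be prepared in constant depth.

Our improvements are asymptotic, and we have not optimized the boundary factors. The bound (\ref{res1}) overtakes $2^{N/3}$ near $N=46$ for $m=3$, but only near $N=450$ for $m=2$. The coefficients behind (\ref{res3}) are defined by the linear program (\ref{lp}) and are not given in closed form. We do not expect the constant $1/80$ to be tight.

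\section{Conclusion}

A weighted sum of the stabilizer elements without $Z$ raises the known exponential violation for cluster states in every dimension. The same construction detects nonlocality up to the point where unbiased binary measurements in the $xy$ plane become jointly measurable. Beyond lattices, an exponentially strong GHZ argument exists for every connected graph state, and for the partial state around every connected set of sites. The exact rates for cluster states, the best constant in (\ref{res3}), and the noise threshold of clusters under arbitrary measurements remain open.

\end{document}
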